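# Conditional Synchronisation and Two-Point Limit Laws for Absorbed Random Dynamical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the behaviour of two trajectories of an absorbed random dynamical system that share the same noise and are conditioned on joint survival. We assume bounded distortion, continuous transition densities and irreducibility, in arbitrary dimension. There are five regimes, and in each we find the exact asymptotics of the joint survival probability. Two trajectories survive at the same exponential rate as one if and only if the conditioned Lyapunov exponent is non-positive. In three regimes the logarithm of their distance has a non-Gaussian scaling limit: a Brownian meander, a Brownian excursion or a reflected Brownian bridge. In contrast with systems without killing, synchronisation is never lost where the Lyapunov exponent changes sign. It persists on an open set of parameters with positive exponent.

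## 1. Introduction

Conditioning on survival allows one to study a noisy system inside a region that it eventually leaves. For a single trajectory, the resulting statistics are well understood. Bassols Cornudella and Castro [2] prove conditional Gaussian, stable and Poisson limit laws for absorbing chains whose transition operator is compact, irreducible and aperiodic. Conditional limit theorems for dynamical systems are also studied in [1].

These laws do not distinguish order from chaos. That distinction concerns two trajectories $X_n,Y_n$ driven by the same noise, and whether $d(X_n,Y_n)$ tends to zero. The pair is again an absorbing Markov chain, but it leaves the diagonal invariant and so violates the hypothesis of [2]. This paper establishes its conditional limit theory.

### 1.1. Lyapunov exponents and the two-point motion

For non-degenerate stochastic flows without killing, the theory is due to Baxendale and Stroock [4] and Baxendale [3]; see [11] for random circle endomorphisms. Off the diagonal, the two-point motion is transient, null recurrent or positive recurrent according as the top Lyapunov exponent is negative, zero or positive. The sign of the exponent therefore decides synchronisation.

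Engel, Lamb and Rasmussen [9] introduced a *conditioned Lyapunov exponent* $\chi$ as the basis of a local bifurcation theory, and [7] constructs the full conditioned spectrum. By [9, Theorem C], $\chi<0$ implies local synchronisation with high probability. A change of sign of $\chi$, such as the one proved in [5], is commonly read as a transition from synchronisation to chaos. We know of no earlier description of the conditioned two-point motion for $\chi\ge0$.

We show that this reading is incorrect under joint conditioning. Keeping two trajectories together against a positive exponent is exponentially unlikely. Keeping two separated trajectories alive is also exponentially unlikely, and the conditioning selects the cheaper alternative.

### 1.2. Existing techniques

Near the diagonal, the logarithm of the distance is approximately a Markov random walk. The use of its moment Lyapunov function goes back to [4]. Exact Markov walks conditioned to stay positive are treated by Grama, Lauvergnat and Le Page [12, 13]; see also [21]. Our three Brownian limits occur in wetting models [6, 8], where the proofs rest on a renewal structure that is absent here. A similar competition between local and global mechanisms appears in the decay of passive scalars [14].

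We continue the resolvent of the two-point operator meromorphically in the square root of the spectral parameter. This idea comes from threshold expansions in scattering theory [16] and analysis on cylindrical ends [18]. Positivity then determines the singular terms, and contour integration as in [10] turns them into local limit theorems.

### 1.3. Brief statement of the main results

Let $\tau_2$ be the first time at which one of the two trajectories is absorbed.

- **(R1)** Theorem A shows that $\mathbb P_\xi(\tau_2>n)\sim\eta_2(\xi)n^{-\kappa}\lambda_2^n$, with $\kappa\in\{0,\frac12,\frac32\}$, and identifies the five possible regimes.
- **(R2)** Theorem B gives the conditional limit law of the distance in every regime. The pair synchronises in four of them, two of which have $\chi>0$.
- **(R3)** Theorem C shows that synchronisation survives every change of sign of $\chi$.

Section 2 contains the precise statements. Section 3 treats diffusions with additive noise, including the pitchfork equation of [9] and a family exhibiting all five regimes. Sections 4–6 develop the spectral theory, and Sections 7–9 prove Theorems A–C.

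## 2. Setting and statements of the main results

### 2.1. Setting and standing hypothesis

Let $M$ be a compact subset of a complete Riemannian manifold. Let $(\varphi_n,M_n)_{n\ge1}$ be independent and identically distributed, where $\varphi_n$ is a $C^1$ diffeomorphism and $M_n\subset M\cap\varphi_n^{-1}M$ is a random Borel set. Put $X_n=\varphi_n(X_{n-1})$ if $X_{n-1}\in M_n$; otherwise the trajectory is absorbed. This covers hard and soft killing. Write $\tau$ for the absorption time.

Let $\xi_n=(X_n,Y_n)$ be the two-point motion, killed at $\tau_2$, and let $K$ be its kernel. We fix a relatively closed set $E\subset\{(x,y)\in M^2:x\ne y\}$ that this chain cannot leave while alive. Typically $E$ is the set of all pairs. After rescaling the metric,
$$h(x,y):=-\log d(x,y)\ge0 .$$
We write $h_n=h(\xi_n)$.

Let $\Sigma$ be the unit tangent bundle over $M$, and put $\mathcal C=\Sigma\times\mathbb R$. Writing $y=\exp_x(e^{-h}v)$ along a measurably chosen minimal geodesic, we regard $E$ as a subset of $\mathcal C$ with coordinates $z=(x,v)$ and $h$. It keeps the topology of $M^2$. For increasing maps of an interval we retain only $v=+1$ and $x<y$.

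The derivative acts on the tangent vectors $e^{-h}v$ and defines a killed kernel $P$ on $\mathcal C$, which commutes with translations in $h$. For $\theta\in\mathbb C$, define an operator on bounded functions on $\Sigma$ by
$$P_\theta\phi(z):=\mathbb E\big[\phi(z_1)\,|D\varphi_1(x)v|^{-\theta};\ \tau>1\big],$$
where $z_1$ is the image of $z$. Thus $P(\phi e^{\theta h})=(P_\theta\phi)e^{\theta h}$. For real $\theta$, let $e^{\Lambda(\theta)}$ be the spectral radius of $P_\theta$.

**Definition 2.1.** A kernel $N$ on a metric space $S$ is *primitive* if there is a closed set $Z\ne S$, called its *exceptional set*, such that:

1. $N(s,S\setminus Z)=0$ for $s\in Z$, and $(\sup_ZN^n1)^{1/n}\to0$;
2. for every $s\notin Z$ and every non-empty open $U\subset S\setminus Z$, we have $N^n(s,U)>0$ for all large $n$.

The set $Z$ may be empty.

**Hypothesis S.**

- **(S1)** Under $K$ and $P$, the increments of $h$ are bounded by a constant $J$.
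- **(S2)** The map $\xi\mapsto K(\xi,\cdot)$ is continuous in total variation. For some finite measure $\rho$ on $\Sigma$, the measures $P((z,0),\cdot)$ have densities depending continuously on $z$ in $L^1(\rho\otimes dh)$.
- **(S3)** There are $C,\gamma>0$ such that $\|K(\xi,\cdot)-P(\xi,\cdot)\|_{TV}\le Ce^{-\gamma h(\xi)}$ on $E$.
- **(S4)** The kernels $P_0$ and $K$ are primitive, with exceptional sets $Z_\Sigma$ and $Z$. The set $E$ contains a ray $\{z_0\}\times[h_*,\infty)$ with $z_0\notin Z_\Sigma$. Moreover, $\Lambda(\theta)\to\infty$ as $\theta\to\pm\infty$.
- **(S5)** From some pair in $E\setminus Z$, with positive probability, $Y$ is absorbed at the first step while $X$ survives with $z_1\notin Z_\Sigma$.

Conditions (S2) and (S4) are the analogues, in polar coordinates around the diagonal, of the hypothesis of [2]. The growth of $\Lambda$ means that both contraction and expansion are possible. Condition (S5) says that the killing can tell two points apart.

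We assume Hypothesis S throughout. By Lemma 4.2, $\Lambda$ is analytic and $\Lambda''>0$. Let $\theta_*$ be its minimiser, and set
$$\lambda:=e^{\Lambda(0)},\qquad \chi:=-\Lambda'(0),\qquad \lambda_*:=e^{\Lambda(\theta_*)},\qquad\sigma^2:=\Lambda''(\theta_*).$$
Then $\lambda$ is the one-point survival rate. For $z\notin Z_\Sigma$, the convex functions $n^{-1}\log P^n_\theta1(z)$ converge to $\Lambda$. Differentiating at zero gives
$$\chi=\lim_{n\to\infty}\tfrac1n\,\mathbb E_x\big[\log|D(\varphi_n\circ\dots\circ\varphi_1)(x)v|\ \big|\ \tau>n\big],$$
which is the conditioned Lyapunov exponent of [9]. The numbers $\theta_*$ and $\chi$ have the same sign, and $\lambda_*<\lambda$ unless $\chi=0$.

### 2.2. Main results

For $S=E$ or $\mathcal C$, let $\mathcal B_\theta(S)$ be the space of Borel functions with finite norm $\sup_Se^{-\theta h}|f|$. Let $r_\theta$ be the spectral radius of $K$ on $\mathcal B_\theta(E)$, and put $\Gamma:=\sum_n\lambda_*^{-n}K^n1$. Exactly one of the following conditions holds.

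| Regime | Condition | $\lambda_2$ | $\kappa$ |
|---|---|---|---|
| I | $\chi<0$ | $\lambda$ | $0$ |
| II | $\chi=0$ | $\lambda$ | $1/2$ |
| III | $\chi>0$, $r_{\theta_*}\le\lambda_*$, $\Gamma<\infty$ everywhere | $\lambda_*$ | $3/2$ |
| IV | $\chi>0$, $r_{\theta_*}\le\lambda_*$, $\Gamma=\infty$ somewhere | $\lambda_*$ | $1/2$ |
| V | $\chi>0$, $r_{\theta_*}>\lambda_*$ | $r_{\theta_*}$ | $0$ |

**Theorem A.** *There is a continuous function $\eta_2\geq 0$, positive exactly on $E\setminus Z$, such that $K\eta_2=\lambda_2\eta_2$ and*
$$n^{\kappa}\lambda_2^{-n}\,\mathbb P_\xi(\tau_2>n)\longrightarrow\eta_2(\xi)$$
*locally uniformly on $E$. Moreover:*

1. *$\lambda_2=\lambda$ if $\chi\le0$, and $\lambda_2<\lambda$ if $\chi>0$;*
2. *for $\xi\notin Z$, the $Q$-process $\mathbb Q_\xi=\lim_n\mathbb P_\xi(\cdot\mid\tau_2>n)$ exists on events of finite horizon, and is the Doob transform of $K$ by $\eta_2$;*
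3. *in regimes III–V, $\mathbb P_\xi(\xi_n\in\cdot\mid\tau_2>n)$ converges in total variation to a quasi-stationary measure on $E$ that does not depend on $\xi\notin Z$.*

This identifies what the sign of $\chi$ decides. Given that $X$ survives until time $n$, the probability that $Y$ does too has a positive limit if $\chi<0$. It is of order $n^{-1/2}$ if $\chi=0$, and exponentially small if $\chi>0$.

**Theorem B.** *Let $\xi\in E\setminus Z$. The following hold under $\mathbb P_\xi(\cdot\mid\tau_2>n)$.*

1. *In regime I, for every $\varepsilon>0$ there are $C,c>0$ such that the event $\{|h_k/k+\chi|>\varepsilon\}$ has probability at most $Ce^{-ck}$, for all $1\le k\le n$.*
2. *In regimes II–IV, the finite-dimensional distributions of*
$$\left(-\frac{\log d(X_{\lfloor nt\rfloor},Y_{\lfloor nt\rfloor})}{\sigma\sqrt n}\right)_{0<t<1}$$
*converge. The limit is the Brownian meander in regime II, the Brownian excursion in regime III, and the modulus of a Brownian bridge in regime IV.*
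3. *In regime V, the law of $\xi_k$ converges in total variation to a probability measure on $E$ as $k,n-k\to\infty$.*

Thus the pair *synchronises* exactly in regimes I–IV, in the sense that $d(X_{\lfloor nt\rfloor},Y_{\lfloor nt\rfloor})\to0$ in conditional probability for every $t\in(0,1)$. In regimes III and IV it separates again at the final time, by Theorem A(3). The quasi-stationary measure therefore does not detect this synchronisation.

Call a family of systems, indexed by $p$ in a compact interval, *continuous* if $M,E,J,C,\gamma$ do not depend on $p$, and $K_p,P_p$ are continuous in $p$ in total variation, uniformly in the starting point.

**Theorem C.** *In a continuous family satisfying Hypothesis S, the parameter sets of regimes I, III and V are open. Every parameter with $\chi=0$ has a neighbourhood in which $\chi>0$ implies regime III. A family joining regime I to regime V contains a parameter in regime II, followed by an open interval in regime III that ends at a parameter in regime IV.*

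**Remark 2.2.** Condition (S5) is essential here: without killing, $\chi>0$ forces $r_{\theta_*}\ge1>\lambda_*$. Our hypotheses exclude discrete noise and unbounded distortion, about which we make no claim.

## 3. Examples satisfying Hypothesis S

Let $M$ be a flat torus or the closure of a bounded smooth domain in $\mathbb R^d$. Consider the time-one maps of
$$dX_t=F(X_t)\,dt+\epsilon\,dW_t,$$
where $\epsilon>0$ and $F$ is smooth and bounded, with bounded derivatives. Trajectories are killed on hitting $\partial M$. We also allow soft killing: at each integer time, a particle at $x$ is killed if a common uniform random variable is below $\varkappa(x)$, where $\varkappa:M\to[0,1)$ is Lipschitz.

**Proposition 3.1.** *Suppose that the parabolic Hörmander condition holds for the two-point diffusion at distinct points of $M$, and for the linearised diffusion on $M\times(\mathbb R^d\setminus\{0\})$. Then (S1)–(S3) hold. Smooth families of such equations with a common $E$ are continuous.*

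*Proof.* Gronwall's inequality gives (S1). Write $Y=X+rU$, so that
$$\dot U=\int_0^1DF(X+srU)\,ds\;U .$$
The value $r=0$ gives the linearised equation. Let $\omega$ consist of $X_0,U_0,r$ and the parameter, with $\frac12\le|U_0|\le2$. On the torus, keep $rU_0$ near the centred fundamental domain. Let $\mu_\omega$ be the law of $(X_1,U_1)$ on the event that neither point hits $\partial M$.

Soft killing multiplies $\mu_\omega$ by a Lipschitz function of $\omega$. It therefore suffices to show that $\mu_\omega$ is absolutely continuous and Hölder in $\omega$ in total variation. Below, $c$ denotes positive constants.

*Step 1: two boundary estimates.* Each of the following events has probability $O(\delta^c)$, uniformly in $X_0$:

- (a) $X$ comes within $\delta$ of $\partial M$ during $[1-\delta,1]$;
- (b) the minimum over $[0,1]$ of the signed distance from $X$ to $\partial M$ lies in $[-\delta,\delta]$.

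Girsanov's theorem and Cauchy–Schwarz reduce this to Brownian motion. On (a), up to a negligible event, $X_1$ is within $\delta^{1/3}$ of $\partial M$, and $X_1$ has a bounded density. For (b), stop when $X$ first comes within $\delta$ of $\partial M$; by (a) we may suppose this happens before $1-\delta$. During the next $\delta$ units of time, with probability $1-O(\delta^{1/4})$, the outward normal displacement reaches $\delta^{3/4}$ while the total displacement stays below $\delta^{2/5}$. Since $\partial M$ is smooth, this excludes (b).

*Step 2: weak continuity.* Solutions with data $\omega,\omega'$ and the same noise differ by at most $C|\omega-\omega'|(1+\sup_{[0,1]}|W|)$. Applying (b) to $X$ and $Y$ gives
$$|\mu_\omega(\phi)-\mu_{\omega'}(\phi)|\le C|\omega-\omega'|^c\,\|\phi\|_{C^1}.$$

*Step 3: smoothing.* We use the following estimate of Kusuoka and Stroock [17]. For a diffusion $\Xi$ with smooth coefficients having bounded derivatives, started in a compact set where Hörmander's condition holds,
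$$|\mathbb E\,\partial_i\phi(\Xi_\delta)|\le C\delta^{-N}\|\phi\|_\infty\qquad(\delta\le1).$$
The constants depend only on bounds for the coefficients and their brackets. They are uniform here, because $U$ stays in a compact annulus and the coefficients are smooth up to $r=0$.

By (a), ignoring the killing during $[1-\delta,1]$ changes $\mu_\omega$ by $O(\delta^c)$. The Markov property at time $1-\delta$ then shows that $\mu_\omega$ is within $O(\delta^c)$ of its mollification at scale $\delta^{N+1}$. Hence $\mu_\omega$ is absolutely continuous, and Step 2 gives
$$\|\mu_\omega-\mu_{\omega'}\|_{TV}\le C\delta^c+C\delta^{-N-1}|\omega-\omega'|^c .$$
Take $\delta$ to be a small power of $|\omega-\omega'|$. ∎

By the support theorem, primitivity reduces to approximate controllability in all large times. Controllability of the linearised equation also gives the growth of $\Lambda$. Indeed, for a bump function $\phi$ supported off $Z_\Sigma$, compactness yields $\sum_{n=1}^{n_0}P_\theta^n\phi\ge ce^{|\theta|}\phi$, with $n_0$ and $c$ independent of $\theta$.

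**Example 3.2 (The pitchfork equation).** Let $M=[-1,1]$, with $F(x)=x/2-x^3$ near $M$, and $\varkappa=0$. The second $X$-derivative of the drift of $U$ is $-6U\ne0$, so Proposition 3.1 applies.

The separation $u=y-x$ and the midpoint $\bar x$ satisfy
$$\dot u=u\left(\tfrac12-3\bar x^2-\tfrac14u^2\right).$$
Hence $E=\{0<u\le\sqrt2\}$ is invariant. The midpoint can be steered freely in $|\bar x|<1-u/2$. The bracket is positive at $\bar x=0$ if $u<\sqrt2$. At $|\bar x|=1-u/2$ it equals $\frac12-(u^2-3u+3)\le-\frac14$. So $u$ can be increased, decreased or held constant, and the same is true for the linearised equation. This gives (S4), with $Z_\Sigma=\{\pm1\}$ and $Z=\{x=-1\text{ or }y=1\}$. Condition (S5) is clear.

Let $\phi$ be the normalised Dirichlet ground state of $-\frac{\epsilon^2}2\partial^2+\frac{F^2}{2\epsilon^2}+\frac{F'}2$, which is conjugate to minus the generator. Its eigenvalue is $-\log\lambda$, and $\chi=\int F'\phi^2$. As $\epsilon\to\infty$, we have $\phi\to\cos(\pi x/2)$, so $\chi\to6/\pi^2-1/2>0$.

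On the other hand, the energy identity and Poincaré's inequality give $\chi\le-2\log\lambda-\epsilon^2\pi^2/4$. As $\epsilon\to0$, $-\log\lambda$ is exponentially small in $\epsilon^{-2}$. To see this, test the Rayleigh quotient of the generator with a cutoff equal to $1$ on $[-0.9,0.9]$, an interval containing both potential wells. Hence $\chi<0$ for small $\epsilon$.

By Theorem C, there is an open interval of noise amplitudes on which $\chi>0$ and conditioned pairs nevertheless synchronise.

**Example 3.3 (All five regimes).** On $\mathbb R^2/2\pi\mathbb Z^2$, take $\epsilon=1$, $\varkappa=\delta(1+\cos x_1)$ and
$$F_p=p\,(\sin x_2,\sin x_1)-(1-p)(\sin2x_1,\sin2x_2),\qquad0<p\le1 .$$
The span of the derivatives of $F_p$ contains the shears $(\sin(x_2+c),0)$ and $(0,\sin(x_1+c))$. Their brackets generate the Hamiltonian fields of all trigonometric polynomials. These span the tangent spaces of the two connected manifolds of distinct pairs and of non-zero tangent vectors. Thus Proposition 3.1 applies.

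Rapidly oscillating controls approximate any average of translates of $F_p$. These averages include $0$ and $p/2$ times each shear. Chow's theorem gives (S4), with $E$ the set of all pairs and $Z=\varnothing$. Condition (S5) holds for $\delta>0$.

For $p=1$ and $\delta=0$, the flow preserves area, so $P$ preserves $e^{-2h}dz\,dh$. Hence $\Lambda(2)=\Lambda(0)=0$, and strict convexity gives $\chi>0$ and $\lambda_*<1$. For small $\delta>0$ we then have $r_{\theta_*}\ge1-2\delta>\lambda_*$, which is regime V.

For $p=\delta=0$, the coordinates are independent circle diffusions with drift $f(x)=-\sin 2x$. If $\pi$ is their stationary law, each has exponent $\int f'd\pi=-2\int f^2d\pi<0$. Hence $\sup_x\mathbb E\log\|D(\varphi_n\circ\dots\circ\varphi_1)(x)\|<0$ for some $n$. This persists for some $p_0>0$, so $\chi<0$ at $p_0$ when $\delta=0$, and by continuity also for small $\delta>0$. By Theorem C, all five regimes occur for $p\in[p_0,1]$.

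## 4. Spectral framework

In the next lemma, $S$ is $E$ or $\Sigma$, with $h=0$ on $\Sigma$. The kernel $N$ lies between two positive multiples of $K$ or of $P_0$, and is continuous in total variation. A function is *tempered* if it is $O(e^{Ch})$ for some $C$. By (S1), $N$ maps tempered functions to continuous ones.

**Lemma 4.1.** *Let $c>0$.*

1. *A tempered $u$ with $c|u|\le N|u|$ vanishes on $Z$. A tempered solution $u\ge0$, $u\neq0$, of $Nu=cu$ is positive exactly on $S\setminus Z$.*
2. *Let $m\ne0$ be a positive measure with $mN=cm$ that integrates some $e^{\theta h}$. Then $m$ charges every non-empty open subset of $S\setminus Z$. If $u\ge0$ is continuous, tempered and $m$-integrable, and $cu\le Nu$, then $cu=Nu$.*
3. *Suppose that the spectral radius $r$ of $N$ on bounded functions exceeds its essential spectral radius. Then $r^{-n}N^n\to H\otimes m$ exponentially fast in norm, where $H$ and $m$ are as in (1) and (2) with $c=r$.*

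*Proof.* On $Z$ we have $|u|\le c^{-n}N^n|u|\le C^ne^{Ch}N^n1\to0$. Positivity follows from continuity and primitivity. This proves (1).

If $m$ were carried by $Z$, then $c^nm(e^{\theta h})\le C^n(\sup_ZN^n1)\,m(e^{\theta h})$ for all $n$, which is impossible. Primitivity now shows that $m$ charges open subsets of $S\setminus Z$. The continuous function $Nu-cu\ge0$ has zero integral, so it vanishes off $Z$. It vanishes on $Z$ by (1). This proves (2).

For (3), positivity makes $r$ a pole of the resolvent. Its leading coefficient $\Pi$ is a non-zero positive kernel with $N\Pi=\Pi N=r\Pi$. By (1) and (2), $\Pi^21\ne0$, so the pole is simple.

If $u$ is real and $Nu=ru$, then $u^+$ is zero or an eigenfunction by (2). Hence $u$ has constant sign, and the eigenspace is one-dimensional. If $Nu=\omega ru$ with $|\omega|=1$ and $u\neq0$, then $|u|$ is an eigenfunction by (2). Equality in the triangle inequality shows that $u/|u|$ equals $\omega^nu(s)/|u(s)|$, $N^n(s,\cdot)$-almost everywhere off $Z$. This measure charges any given neighbourhood of $s\notin Z$ for all large $n$. Hence $\omega^n\to1$, and $\omega=1$. ∎

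**Lemma 4.2.** *For real $\theta$, $e^{-n\Lambda(\theta)}P_\theta^n\to\psi_\theta\otimes\ell_\theta$ exponentially fast. Here $\ell_\theta$ is a probability measure and $\psi_\theta$ is positive exactly off $Z_\Sigma$. The objects $\Lambda,\psi_\theta,\ell_\theta$ extend analytically near the real axis, and $\Lambda''>0$. For real $t\ne0$, the spectral radius of $P_{\theta+it}$ is less than $e^{\Lambda(\theta)}$.*

*Proof.* By (S1) and (S2), $P_\theta$ is compact and entire in $\theta$. For a bump function $\phi$ supported off $Z_\Sigma$, primitivity gives $\sum_{n=1}^{n_0}P_\theta^n\phi\ge c\phi$, so the spectral radius is positive. Lemma 4.1 and analytic perturbation theory give the convergence and analyticity.

Write $p_\theta(z,z')=\int p(z;z',s)e^{\theta s}ds$, where $p$ is the density in (S2). If $P_{\theta+it}u=\omega u$ with $\omega\ne0$ and $u\ne0$, then
$$(e^{\Lambda(\theta)}-|\omega|)\,\ell_\theta(|u|)\ge\iint\big(p_\theta-|p_{\theta+it}|\big)(z,z')\,|u(z')|\,\rho(dz')\,\ell_\theta(dz).$$
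Here $\ell_\theta(|u|)>0$ by Lemma 4.1. Wherever $p_\theta>0$, absolute continuity in $s$ makes $p_\theta-|p_{\theta+it}|$ positive for $t\ne0$. This proves the last assertion.

After division by $t^2$, the same difference has a positive limit as $t\to0$. Taking $u=\psi_{\theta+it}$ and applying Fatou's lemma gives $\Lambda''(\theta)>0$. ∎

The function $\eta:=\psi_0=\lim\lambda^{-n}P_0^n1$ depends only on $x$. Viewed as a function on $E$, it satisfies $K\eta\le\lambda\eta$. By (S5), there is a non-zero $q_*\in C_c(E\setminus Z)$ with $0\le q_*\le\lambda\eta-K\eta$. Telescoping gives
$$\sum_{n\ge0}\lambda^{-n}K^nq_*\le\lambda\eta. \tag{4.1}$$

**Lemma 4.3.** *The essential spectral radius of $K$ on $\mathcal B_\theta(E)$ is at most $e^{\Lambda(\theta)}$. For all real $\theta,\theta'$, we have $r_\theta\le\max\{e^{\Lambda(\theta)},r_{\theta'}\}$. If $e^{\Lambda(\theta)}<\lambda$, then $r_\theta<\lambda$.*

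*Proof.* By (S2), the measures $K(\xi,\cdot)$ and $P(\xi,\cdot)$ with $0\le h(\xi)\le R$ form precompact sets in total variation. Hence $1_{\{h\le R\}}(K-P)$ is a norm limit of operators of finite rank. By (S3), $K-1_EP1_E$ is compact on $\mathcal B_\theta(E)$. The spectral radius of $1_EP1_E$ is at most $e^{\Lambda(\theta)}$, which proves the first assertion.

If $r_\theta>e^{\Lambda(\theta)}$, apply Lemma 4.1(3) to $e^{-\theta h}Ke^{\theta h}$. For $\xi\notin Z$ it gives $K^nq_*(\xi)\sim cr_\theta^n$ with $c>0$. Thus $r_\theta\le r_{\theta'}$, and $r_\theta<\lambda$ by (4.1). ∎

## 5. The resolvent at the threshold

In Sections 5 and 6 we assume $r_{\theta_*}\le\lambda_*$. We use only the properties (S1)–(S4) of the kernels. Set
$$L:=\lambda_*^{-1}e^{-\theta_*h}Ke^{\theta_*h},\qquad L_\infty:=\lambda_*^{-1}e^{-\theta_*h}Pe^{\theta_*h},\qquad Vf:=L(f|_E)-(L_\infty f)|_E .$$
Put $T(t)=\lambda_*^{-1}P_{\theta_*+t}$, $\Lambda_*(t)=\Lambda(\theta_*+t)-\Lambda(\theta_*)$ and $\psi=\psi_{\theta_*}$. Since $L_\infty(\phi e^{th})=(T(t)\phi)e^{th}$, we call $T$ the *symbol* of $L_\infty$.

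Functions on $E$ are extended by zero to $\mathcal C$. Solutions of $Lu=u$ are called *harmonic*, and measures with $mL=m$ are called *invariant*.

### 5.1. Meromorphic continuation

We use the following form of the Fredholm theorem [19, Theorem XIII.13]. Let $C(\zeta)$ be a meromorphic family of compact operators on a connected domain, with principal parts of finite rank. If $1-C(\zeta)$ is invertible somewhere, then its inverse is meromorphic.

**Lemma 5.1.** *We have $\|T(t)\|\to0$ as $|\operatorname{Im}t|\to\infty$, uniformly in vertical strips. If $1-wT(t)$ is invertible on the line $\operatorname{Re}t=c$, then $1-wL_\infty$ has an inverse $R^c(w)$ on $\mathcal B_c(\mathcal C)$. For two such lines $c_1<c_2$ and $f\in\mathcal B_{c_1}\cap\mathcal B_{c_2}$,*
$$R^{c_2}(w)f-R^{c_1}(w)f=\sum_{c_1<\operatorname{Re}t<c_2}\operatorname{Res}\Big[e^{th}(1-wT(t))^{-1}\hat f(t)\Big],$$
*where $\hat f(t):=\int e^{-th}f(\cdot,h)\,dh$.*

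*Proof.* Mollify the increment of $h$ to write $L_\infty=L_1+L_2$, where the symbol $\hat L_1$ decreases rapidly in $|\operatorname{Im}t|$. Translations are uniformly continuous on compact subsets of $L^1$. By (S2), we can therefore make $L_2$ arbitrarily small on $\mathcal B_c$, uniformly for bounded $c$. This proves the first assertion.

Let $D=(1-wL_2)^{-1}$. Then
$$(1-wT)^{-1}=\hat D+\Theta,\qquad\Theta:=w\hat D\hat L_1(1-wT)^{-1}.$$
The function $\Theta$ decreases rapidly and has finitely many poles in the strip considered. Put
$$k^c(s)=\frac1{2\pi i}\int_{\operatorname{Re}t=c}e^{-ts}\Theta(t)\,dt .$$
Shifting the line slightly in both directions shows that $\int e^{cs}\|k^c(s)\|ds<\infty$. The translation-invariant kernel $f\mapsto Df+\int k^c(s)f(\cdot,h+s)\,ds$ is thus bounded on $\mathcal B_c$, and has symbol $(1-wT)^{-1}$ on the line. By uniqueness of Fourier transforms, it is the required inverse. The residue theorem applied to $k^{c_2}-k^{c_1}$ gives the last formula. ∎

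Fix $a\in(0,\gamma/2)$ such that, in the strip $|\operatorname{Re}t|\le a$, the operator $1-T(t)$ is singular only at $t=0$. By Lemmas 4.2 and 5.1, every sufficiently small $a$ will do. If $\theta_*>0$, take also $a\le\theta_*$.

Let $\mathcal D:=\mathcal B_{-a}(E)$. As in Lemma 4.3, $V$ is compact from the space of functions of size $O(e^{a|h|})$ into $\mathcal D$.

Near $w=1$ we use the coordinates
$$w=e^{-s},\qquad s=\sigma^2\zeta^2/2 .$$
Let $\vartheta(\zeta)=\zeta+O(\zeta^2)$ be the analytic solution of $\Lambda_*(\vartheta)=s$. For small $\zeta$, the singular points of $1-wT$ in the strip are $\vartheta(\pm\zeta)$. Define
$$e_\zeta:=\psi_{\theta_*+\vartheta(\zeta)}\,e^{\vartheta(\zeta)h},\qquad g_\zeta:=(1-wL)e_{-\zeta}=-wVe_{-\zeta}.$$
Then $g_\zeta$ is analytic with values in $\mathcal D$. Denote the derivatives at $\zeta=0$ by $\dot e$ and $\dot g$, so that
$$\dot e=\psi h+O(1),\qquad\dot g=-(1-L)\dot e .$$

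By *the sector* we mean the set of small $s\ne0$ with $|\arg s|\le3\pi/4$, where we take $\operatorname{Re}\zeta>0$. For $|w|<1$, let $G(w)=\sum_nw^nL^n$, acting on $\mathcal B_0(E)$.

**Proposition 5.2.**

1. *$G$ extends meromorphically to a neighbourhood of $\{|w|\le1\}\setminus\{1\}$ and of the sector. If $w_1\ne1$ is a pole on the unit circle, then $u=w_1Lu$ has a non-zero solution $u=O(e^{-\varepsilon h})$, for some $\varepsilon>0$.*
2. *There are operators $A(\zeta)$ on $\mathcal D$ and functionals $b(\zeta)\in\mathcal D^*$, meromorphic near $\zeta=0$, such that in the sector*
$$G(w)f=G_\zeta f:=A(\zeta)f+e_{-\zeta}\,b(\zeta)f,\qquad f\in\mathcal D. \tag{5.1}$$

*Proof.* In the region of (1), $1-wT$ is invertible on the imaginary axis, so $R^0(w)$ is analytic. For small $w$, applying $1-wL$ shows that
$$G(w)f=\big[R^0(w)\,(1-wVR^0(w))^{-1}f\big]\big|_E. \tag{5.2}$$
The Fredholm theorem gives the continuation.

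We have $G=R^0+wGVR^0$ on $E$, and $VR^0$ takes values in $\mathcal D$. Hence a pole $w_1$ is also a pole of $G|_{\mathcal D}$. The inverse in (5.2) is meromorphic on $\mathcal D$ too. Near $w_1$, Lemma 5.1 gives $R^0=R^{-\varepsilon}$ on $\mathcal D$ for small $\varepsilon>0$. So $G|_{\mathcal D}$ is meromorphic there with values in $\mathcal B_{-\varepsilon}(E)$, and its leading coefficient provides $u$.

In the sector, Lemma 5.1 gives on $\mathcal D$
$$R^0(w)f=R^{-a}(w)f-e_{-\zeta}\,\frac{\ell_{\theta_*+t}(\hat f(t))}{\Lambda_*'(t)},\qquad t=\vartheta(-\zeta).$$
The first term is analytic near $w=1$. The second has rank one and is meromorphic near $\zeta=0$. The Fredholm theorem on $\mathcal D$ makes $(1-wVR^0)^{-1}$ meromorphic near $\zeta=0$. Substituting in (5.2) gives (5.1). ∎

For small $\zeta>0$, $b(\zeta)f$ is the limit of $G_\zeta f/e_{-\zeta}$ along the ray in (S4). The following identities hold for such $\zeta$, and extend analytically:
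$$(1-wL)G_\zeta f=G_\zeta(1-wL)f=f\quad(f\in\mathcal D),\qquad G_\zeta g_\zeta=e_{-\zeta},\qquad b(\zeta)g_\zeta=1. \tag{5.3}$$

### 5.2. The two possible singularities

Call $L$ *transient* if $A$ and $b$ are holomorphic at $0$, and *recurrent* otherwise.

**Proposition 5.3.** *There are a harmonic function $H\ge0$, positive exactly on $E\setminus Z$, and a non-zero invariant measure $m$ with $m(e^{-ah})<\infty$, such that the following hold.*

- **(T)** *If $L$ is transient, then $m=b(0)$ and $H=\dot e+G_0\dot g=\psi h+O(1)$. Locally uniformly on $E$,*
$$G_\zeta f=G_0f-\zeta\,m(f)H+O(\zeta^2).$$
- **(R)** *If $L$ is recurrent, then the poles of $A$ and $b$ are at most simple. The residue of $b$ is $m$, and that of $G_\zeta$ is $H\otimes m$. Moreover, $H-\psi\in\mathcal D$, $m(g_0)=0$ and $m(\dot g)=1$.*

*In both cases $G$ has no pole on the unit circle away from $w=1$.*

*Proof.* There are five steps.

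*Step 1: the transient case.* By monotone convergence, $G_0=\sum_nL^n$ on $\mathcal D$. The functional $m=b(0)$ is the norm limit of the positive measures $G_0(\xi,\cdot)/\psi(z_0)$ along the ray, so it is a positive measure. By (5.3), it is invariant and $m(g_0)=1$.

The function $H=\dot e+G_0\dot g$ is harmonic. So is $\partial_\zeta G_\zeta f|_{\zeta=0}$, because $dw/d\zeta$ vanishes at $0$. Thus
$$u:=\partial_\zeta G_\zeta f|_{\zeta=0}+m(f)H$$
is harmonic. The terms containing $\dot e$ cancel, so $u\in\mathcal D+\mathbb C\psi$. On this space $G_0(1-L)$ is the identity, by (5.3). Hence $u=0$, which is the expansion in (T).

For $f\ge0$, $G_\zeta f$ decreases in $\zeta>0$, so $H\ge0$. Since $H$ is unbounded on the ray, Lemma 4.1 makes it positive exactly off $Z$.

*Step 2: a criterion.* Suppose that $L$ is recurrent, and let $\nu\ge1$ be the larger of the pole orders of $A$ and $b$. Then
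$$\Pi:=\lim_{\zeta\downarrow0}\zeta^\nu G_\zeta=A_{-\nu}+\psi\otimes b_{-\nu}$$
is a positive kernel with $L\Pi=\Pi L=\Pi$. It is non-zero, because $\psi\notin\mathcal D$. Some row $\Pi(\xi,\cdot)$ is therefore a non-zero invariant measure integrating $e^{-ah}$.

By Lemma 4.1(2), we obtain the following criterion. For any non-zero $q\in C_c(E\setminus Z)$ with $q\ge0$, the kernel $L$ is transient if and only if $\sum_nL^nq$ is finite everywhere. In particular, the dichotomy does not depend on $a$. In both cases, for every small $a$, some non-zero invariant measure integrates $e^{-ah}$.

Now fix such a $q$ with $q\le\frac12$, and put $L'=(1-q)L$. Everything proved so far in this section applies to $L'$; we mark its objects with a prime. If $L$ has a bounded harmonic function $u\ge0$, $u\neq0$, then $u-L'u=qu$. Therefore
$$\sum_nL'^n(qu)\le u,\quad\text{and $L'$ is transient.} \tag{5.4}$$

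*Step 3: if $u$ is continuous, $u=O(e^{-\varepsilon h})$ and $|u|\le L|u|$, then $u=0$.* Take $a\le\varepsilon$. By Step 2 and Lemma 4.1(2), $|u|$ is harmonic. If $u\ne0$, then (5.4) and Step 1 give
$$|u|\ge A'(0)(q|u|)+\psi\,m'(q|u|),\qquad m'(q|u|)>0 .$$
The right-hand side has a positive limit along the ray, a contradiction.

Together with Proposition 5.2(1), this excludes poles on the unit circle.

*Step 4: the leading coefficient in the recurrent case.* The range of $\Pi$ consists of harmonic functions in $\mathcal D+\mathbb C\psi$. By Step 3, such a function is determined by its coefficient of $\psi$. Hence $\Pi=H\otimes m$, with $m=b_{-\nu}$ and $H-\psi\in\mathcal D$.

We claim that $m(\psi)=\infty$. By (5.4), $L'$ is transient. Define $m_1(f)=m(qLf)$. This measure charges $E\setminus Z$, since $m_1(H)=m(qH)>0$. Iterating $m=mL'+m_1$ gives $m\ge\sum_nm_1L'^n$. Therefore
$$m(G_0'q)\ge m_1\Big(\sum_n(n+1)L'^nq\Big).$$
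The series diverges off $Z$, because by (T) the function $G'(w)q$ has a square-root singularity at $w=1$. Since $G_0'q\le C(e^{-ah}+\psi)$, the claim follows.

*Step 5: the pole is simple.* Take $f=e^{-ah}$ and $\zeta>0$. Invariance and Tonelli's theorem give
$$\frac{m(f)}{1-w}=m(A(\zeta)f)+m(e_{-\zeta})\,b(\zeta)f .$$
Since $\zeta^\nu b(\zeta)f\to m(f)>0$, it follows that
$$m(e_{-\zeta})=(1+o(1))\frac{\zeta^\nu}{1-w}+O(1).$$
The left-hand side tends to infinity, by Step 4 and Fatou's lemma. As $1-w\sim\sigma^2\zeta^2/2$, this forces $\nu=1$. Finally, $m(g_\zeta)=(1-w)m(e_{-\zeta})\sim\zeta$, so $m(g_0)=0$ and $m(\dot g)=1$. ∎

## 6. Local limit theorems

**Proposition 6.1.** *Let $f$ lie in a bounded subset of $\mathcal D$, and write $\hat h=h/(\sigma\sqrt n)$. If $L$ is transient, then uniformly on $E$*
$$L^nf=\frac{m(f)H}{\sigma\sqrt{2\pi}\,n^{3/2}}\,e^{-\hat h^2/2}+O(n^{-3/2}),\qquad L^n1=\psi\operatorname{erf}(\hat h/\sqrt2)+O(n^{-1/2}), \tag{6.1}$$
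*and locally uniformly*
$$L^nf=\frac{m(f)H}{\sigma\sqrt{2\pi}\,n^{3/2}}+O(n^{-2}),\qquad L^n1=\sqrt{\frac2{\pi n}}\,\frac H\sigma+O(n^{-1}). \tag{6.2}$$
*If $L$ is recurrent, then uniformly on $E$*
$$L^nf=\frac{\sigma\,m(f)H}{\sqrt{2\pi n}}\,e^{-\hat h^2/2}+O(n^{-1}),\qquad L^n1=O(1). \tag{6.3}$$

*Proof.* *Step 1: the contour.* For $c>0$, Cauchy's formula reads
$$L^n=\frac1{2\pi i}\int_{c-i\pi}^{c+i\pi}e^{ns}G(e^{-s})\,ds .$$
By Propositions 5.2 and 5.3, we may deform the path into three parts:

- the arc $|s|=1/n$, $|\arg s|\le3\pi/4$;
- two segments on the rays $\arg s=\pm3\pi/4$, ending on a fixed line $\operatorname{Re}s=-\delta$;
- two vertical segments on that line, ending at $\operatorname{Im}s=\pm\pi$.

The horizontal pieces cancel by periodicity, and the vertical ones contribute $O(e^{-\delta n})$. A term that is $O(|\zeta|^j)$ in the sector contributes $O(n^{-1-j/2})$.

Up to exponentially small errors, uniform in $h\ge0$, explicit terms contribute their inverse Laplace transforms:
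$$1\mapsto0,\qquad-\zeta\mapsto\frac{1}{\sigma\sqrt{2\pi}\,n^{3/2}},\qquad e^{-\zeta h}\mapsto\frac{h\,e^{-\hat h^2/2}}{\sigma\sqrt{2\pi}\,n^{3/2}},$$
$$\frac{e^{-\zeta h}}\zeta\mapsto\frac{\sigma e^{-\hat h^2/2}}{\sqrt{2\pi n}},\qquad\frac{1-e^{-\zeta h}}s\mapsto\operatorname{erf}(\hat h/\sqrt2).$$

*Step 2: functions in $\mathcal D$.* In the sector $\operatorname{Re}\zeta\ge c|\zeta|$, so $e_{-\zeta}=\psi e^{-\zeta h}+O(|\zeta|)$ uniformly on $E$.

In the transient case, (5.1) gives
$$G_\zeta f=A(0)f+m(f)\psi e^{-\zeta h}+O(|\zeta|).$$
Since $\psi h=H+O(1)$, this proves the first formula in (6.1). The expansion in (T) proves the first formula in (6.2).

In the recurrent case, $(H-\psi)(1-e^{-\zeta h})/\zeta$ is bounded. Hence $G_\zeta f=m(f)He^{-\zeta h}/\zeta+O(1)$, which proves the first formula in (6.3).

*Step 3: the constant function.* Put $\phi_w=(1-wT(0))^{-1}1=\psi/s+O(1)$. On $E$ we have $(1-wL)\phi_w=1-wV\phi_w$, and $V\psi=-g_0$. Using (5.3), we obtain
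$$G(w)1=\phi_w+wG_\zeta V\phi_w=\frac{\psi-e_{-\zeta}+G_\zeta(g_\zeta-g_0)}s+O\big(1+\|G_\zeta\|_{\mathcal D\to\mathcal B_0}\big).$$
In the transient case, the numerator is $\psi(1-e^{-\zeta h})+O(|\zeta|)$ uniformly, and $\zeta H+O(|\zeta|^2)$ locally uniformly. In the recurrent case the whole expression is $O(1/|s|)$. Step 1 gives the remaining formulas. ∎

## 7. Survival asymptotics

*Proof of Theorem A.*

*Regime I.* Choose $a\in(0,\gamma)$ with $\Lambda(-a)<\Lambda(0)$. Then $r_{-a}<\lambda$ by Lemma 4.3. On $E$,
$$K^n1=P^n1+\sum_{j=0}^{n-1}K^j(K-P)P^{n-1-j}1 ,$$
and $K-P$ maps bounded functions into $\mathcal B_{-a}(E)$. Dominated convergence gives, uniformly,
$$\lambda^{-n}K^n1\to\eta_2:=\eta+\sum_{j\ge0}\lambda^{-j-1}K^j(K-P)\eta=\eta+O(e^{-ah}).$$
The limit is a non-negative eigenfunction and does not vanish far along the ray. By Lemma 4.1, it is positive exactly off $Z$.

*Regime II.* Here $L=K/\lambda$, and $K^n1\le P^n1\le C\lambda^n$, so Section 5 applies. By (4.1) and the criterion in Step 2 of Proposition 5.3, $L$ is transient. The second formula in (6.2) gives the asymptotics.

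*Regimes III and IV.* We have $K^n1=\lambda_*^ne^{\theta_*h}L^nf$, where $f=e^{-\theta_*h}\in\mathcal D$. By Proposition 5.3, regime III is the transient case and regime IV is the recurrent case. Apply (6.2) and (6.3), respectively.

Replace $f$ by $\phi f$, with $|\phi|\le1$. This shows that the conditional law of $\xi_n$ converges in total variation to the normalisation of $e^{-\theta_*h}m$. That measure is quasi-stationary, since $mL=m$.

*Regime V.* By Lemmas 4.3 and 4.1(3), $\lambda_2^{-n}K^n\to\eta_2\otimes\mu_2$ on $\mathcal B_{\theta_*}(E)$, where $\mu_2$ is a probability measure. This space contains the bounded functions, so the asymptotics and assertion (3) follow. Lemma 4.3 also gives $\lambda_2<\lambda$, which completes assertion (1).

Finally, if $B$ is an event determined by the first $k$ steps, then
$$\mathbb P_\xi(B,\ \tau_2>n)=\mathbb E_\xi\big[1_B\,K^{n-k}1(\xi_k);\ \tau_2>k\big].$$
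By (S1), $\xi_k$ lies in a compact subset of $E$. Locally uniform convergence gives assertion (2). ∎

## 8. Conditional limit laws for the distance

### 8.1. Regimes I and V

*Proof of Theorem B(1) and (3).* In regime I, since $r_{-a}<\lambda$, Lemma 4.3 gives $r_\theta\le e^{\Lambda(\theta)}$ for small $|\theta|$. Using $K^{n-k}1\le C\lambda^{n-k}$, we obtain, uniformly in $n\ge k$,
$$\mathbb E_\xi[e^{\theta h_k}\mid\tau_2>n]\le C\lambda^{-k}K^k(e^{\theta h})(\xi)\le e^{k(\Lambda(\theta)-\Lambda(0)+o(1))}.$$
Now $\Lambda(\theta)-\Lambda(0)=-\chi\theta+O(\theta^2)$. Markov's inequality with small $\theta$ of each sign proves (1).

In regime V, the conditional mean of $\phi(\xi_k)$ is $K^k(\phi K^{n-k}1)(\xi)/K^n1(\xi)$. It converges to $\mu_2(\eta_2\phi)$, uniformly over $|\phi|\le1$. This proves (3). ∎

### 8.2. Regimes II–IV

*Proof of Theorem B(2).* The $Q$-process is the Doob transform of $L$ by $H$, so
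$$\mathbb E^{\mathbb Q}_\xi[\phi(\xi_k)]=L^k(H\phi)(\xi)/H(\xi).$$
Put $\hat h_k=h_k/(\sigma\sqrt n)$. In the transient case, let $d_*=3$ and $j(x)=\sin x/x$. In the recurrent case, let $d_*=1$ and $j(x)=\cos x$. Thus $u\mapsto j(|u|r)$ is the Fourier transform of the uniform law on the sphere of radius $r$ in $\mathbb R^{d_*}$.

*Step 1: exact eigenfunctions.* Define
$$\Psi_\zeta:=\frac{e_\zeta-e_{-\zeta}}{2\zeta}+G_\zeta\,\frac{g_\zeta-g_{-\zeta}}{2\zeta}.$$
Set $\Phi_\zeta=\Psi_\zeta$ in the transient case and $\Phi_\zeta=\zeta\Psi_\zeta$ in the recurrent case. By (5.3), $L\Phi_\zeta=e^s\Phi_\zeta$, so $\Phi_\zeta$ vanishes on $Z$. By Proposition 5.3, $\Phi_\zeta(\xi)\to H(\xi)$ as $\zeta\to0$.

Fix a real $u\ne0$ and take $\zeta=iu/(\sigma\sqrt n)$. Then $e^{u^2k/2n}(\Phi_\zeta/H)(\xi_k)$ is a $\mathbb Q_\xi$-martingale in $k$.

*Step 2: for $k=\lfloor nt\rfloor$ with $0<t\le1$, we have $(\Phi_\zeta/H)(\xi_k)-j(u\hat h_k)\to0$ in $L^1(\mathbb Q_\xi)$.* On the accessible region $h\le h(\xi)+Jn$,
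$$e_{\pm\zeta}=\psi e^{\pm\zeta h}+O(n^{-1/2}+\psi h/n).$$
In the transient case, $H=\psi h+O(1)$ then gives
$$\Phi_\zeta=Hj(u\hat h)+O(1+H/\sqrt n).$$
The $L^1$ error is $O(L^k1(\xi)+n^{-1/2})$, which tends to zero by (6.2).

In the recurrent case, $m(\dot g)=1$ gives
$$\Phi_\zeta=\tfrac12(e_\zeta+e_{-\zeta})+(H-\psi)+O(n^{-1/2})=Hj(u\hat h)+O(n^{-1/2}+Hh/n).$$
By (6.3), the $L^1$ error is $O(n^{-1/2}+\mathbb E^{\mathbb Q}_\xi h_k/n)$. Here $H$ is bounded, and Lemma 4.3 gives $r_{\theta_*+\varepsilon}\le e^{\Lambda(\theta_*+\varepsilon)}$. By Jensen's inequality,
$$\limsup_k\frac{\mathbb E^{\mathbb Q}_\xi h_k}k\le\limsup_k\frac{\log L^k(e^{\varepsilon h})(\xi)}{\varepsilon k}\le\frac{\Lambda_*(\varepsilon)}\varepsilon .$$
The last expression tends to zero with $\varepsilon$.

*Step 3: convergence under $\mathbb Q_\xi$.* Let $(\mathcal F_k)$ be the natural filtration. For $0\le t<t'\le1$, Steps 1 and 2 give
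$$\mathbb E^{\mathbb Q}_\xi\big[j(u\hat h_{\lfloor nt'\rfloor})\mid\mathcal F_{\lfloor nt\rfloor}\big]-e^{-u^2(t'-t)/2}j(u\hat h_{\lfloor nt\rfloor})\to0\quad\text{in }L^1 .$$
The Bessel process $\beta$ of dimension $d_*$, started at $0$, satisfies this identity exactly.

Suppose that the joint law of $\hat h$ at times $t_1<\dots<t_l$ converges to that of $\beta$. Weight the law at the next time $t_{l+1}$ by a non-negative bounded continuous function of the earlier values, and regard it as a radial measure on $\mathbb R^{d_*}$. By the display, its Fourier transform converges to the corresponding transform for $\beta$. Lévy's continuity theorem and induction give convergence of all finite-dimensional distributions.

*Step 4: conditioning on $\{\tau_2>n\}$.* Fix $t\in(0,1)$, and let $k=\lfloor nt\rfloor$ and $f=e^{-\theta_*h}$. On $\mathcal F_k$, the conditioned law is the path measure of $L$ weighted by $L^{n-k}f(\xi_k)/L^nf(\xi)$. The law $\mathbb Q_\xi$ is the same path measure weighted by $H(\xi_k)/H(\xi)$.

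Insert the uniform estimates (6.1) or (6.3) for $L^{n-k}f$. In regime II, also replace $\psi$ by $H/h$, which costs $O(n^{-1/2})$. The path measure has total mass $L^k1(\xi)$, which is $O(n^{-1/2})$ in the transient case and $O(1)$ in the recurrent case. After division by $L^nf(\xi)$, the errors therefore have total mass $O(n^{-1/2})$.

It follows that, on $\mathcal F_k$, the conditioned law is within $o(1)$ in total variation of $D_t(\hat h_k)\,\mathbb Q_\xi$, where
$$D_t(r)=\begin{cases}\sqrt{\pi/2}\;r^{-1}\operatorname{erf}\big(r/\sqrt{2(1-t)}\big)&\text{in regime II},\\(1-t)^{-3/2}e^{-r^2/(2(1-t))}&\text{in regime III},\\(1-t)^{-1/2}e^{-r^2/(2(1-t))}&\text{in regime IV}.\end{cases}$$
These functions are bounded and continuous, so Step 3 identifies the limit on $[0,t]$ as the law of $\beta$ weighted by $D_t(\beta_t)$.

The last two weights are the densities of the Bessel bridges from $0$ to $0$ in dimensions $3$ and $1$. These bridges are the Brownian excursion and the reflected Brownian bridge [20, Chapters XI–XII]. The first weight is $\mathbb E[\sqrt{\pi/2}/\beta_1\mid\beta_t=r]$. By Imhof's relation [15], $\sqrt{\pi/2}/\beta_1$ is the density of the meander with respect to the three-dimensional Bessel process. ∎

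## 9. Persistence of synchronisation

*Proof of Theorem C.* Since $e^{\Lambda(\theta)}$ is a simple isolated eigenvalue and $\Lambda$ is strictly convex, $\chi,\theta_*,\lambda_*$ and $\psi$ depend continuously on $p$. By (S1), $L_p$ is norm continuous on $\mathcal B_0(E)$ and on $\mathcal D$. Regime I is clearly open. Regime V is open because an isolated eigenvalue $r(L_p)>1$ persists under perturbation.

We next show that the condition "$r(L_p)\le1$ and $L_p$ is transient" is open. Suppose it holds at $p_0$, and fix $a$ for that parameter. By (5.1),
$$G_0e^{-ah}=v+c\psi_{p_0},\qquad v\in\mathcal D,\quad c>0 .$$
Put $u_p=v+c\psi_p$. The functions $(1-L_p)\psi_p$ are continuous in $p$ in the uniform norm and are bounded by $Ce^{-\gamma h}$. They are therefore continuous in $\mathcal D$. Since $(1-L_{p_0})u_{p_0}=e^{-ah}$, we obtain
$$(1-L_p)u_p\ge\tfrac12e^{-ah}\quad\text{for $p$ near $p_0$}. \tag{9.1}$$

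Suppose that $r:=r(L_p)>1$. By Lemmas 4.3 and 4.1, there is a finite measure $m_p\neq0$ with $m_pL_p=rm_p$. Integrating (9.1), and using $u_p\ge-\|v\|_{\mathcal D}e^{-ah}$, gives
$$\tfrac12m_p(e^{-ah})\le(1-r)\,m_p(u_p)\le(r-1)\|v\|_{\mathcal D}\,m_p(e^{-ah}).$$
This is impossible for $p$ near $p_0$, by upper semicontinuity of the spectral radius. Hence $r(L_p)\le1$.

Suppose next that $L_p$ is recurrent. Let $m_p$ be the measure in Proposition 5.3(R), constructed with a smaller $a$ if necessary. It annihilates $(1-L_p)v$ by invariance, and $(1-L_p)\psi_p$ because $m_p(g_0)=0$. This contradicts (9.1), so $L_p$ is transient.

Regime III is therefore open. In regime II the kernel is transient by Section 7, so nearby parameters with $\chi>0$ lie in regime III.

Finally, consider a family that starts in regime I and ends in regime V. Let $p_1$ be the last parameter with $\chi\le0$. Then $\chi(p_1)=0$, and $p_1$ is followed by a maximal open interval $(p_1,p_2)$ in regime III. We have $\chi(p_2)>0$. Since regimes III and V are open, $p_2$ belongs to neither, so it lies in regime IV. ∎
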